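\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Dense graphs can have fewer triangles at every vertex than conjectured}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a graph of edge density $\rho$, how many triangles must pass through some single vertex? Falgas-Ravry, Markstr\"om and Zhao conjectured a piecewise linear answer. We show that it is wrong in every interval between consecutive Tur\'an densities above $\frac23$. We also find the correct answer for all $\rho$ sufficiently close to $1$, and just above every Tur\'an density.
\end{abstract}

\section{Introduction}

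Our subject is the following parameter.

\begin{defn}
The {\em triangle-degree} $t(v)$ of a vertex $v$ is the number of triangles that contain it. For $0\le\rho<1$ put
\[
\tau(\rho)=\liminf_{n\to\infty}\ \min_G\ \max_{v\in V(G)}\ t(v)\Big/\binom{n-1}{2},
\]
where $G$ ranges over the $n$-vertex graphs with at least $\rho\binom n2$ edges.
\end{defn}

If the maximum over $v$ is replaced by the average, the answer is Razborov's theorem~\cite{razborov}, of which exact versions are now known~\cite{lps,lsproof}. However, the graphs that minimize the average distribute their triangles unevenly. Falgas-Ravry, Markstr\"om and Zhao~\cite{fmz} were led to the maximum by a question on covering the vertices of a $3$-graph with tetrahedra. They posed

\begin{prob}\label{prob:1}
Determine $\tau(\rho)$.
\end{prob}

Clearly $\tau(\rho)=0$ for $\rho\le\frac12$. For an integer $p\ge2$ let
\begin{align*}
L_p(\rho)&=\frac{(p-1)(p-2)}{p^2}+\frac{3(p-1)}{p}\Big(\rho-\frac{p-1}{p}\Big),\\
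U_p(\rho)&=\frac{p(p-1)}{(p+1)^2}-\frac{3(p-1)}{p+1}\Big(\frac{p}{p+1}-\rho\Big).
\end{align*}
The first value arises by adding a regular triangle-free graph inside every class of the $p$-partite Tur\'an graph. The second arises by deleting a suitable regular subgraph from the $(p+1)$-partite Tur\'an graph.

\begin{conj}[\cite{fmz}]\label{conj:fmz}
If $\frac{p-1}p\le\rho\le\frac p{p+1}$, then $\tau(\rho)=\min(L_p(\rho),U_p(\rho))$.
\end{conj}

In~\cite{fmz} the conjecture is proved for tripartite graphs and supported by flag algebra computations. We know of no earlier counterexample, and of no earlier determination of $\tau$ on an interval above $\frac12$.

Our answer is best stated in parametric form. Write a real number $m\ge2$ as $m=p+r$, where $p$ is an integer and $0\le r<1$. Set
\[
F(m)=\min\left(\frac{r(p-r)}{p(2p-3)},\ \frac{r(1-r^2)}{2p-3-r}\right),
\]
\[
\rho_m=1-\frac{m+F(m)}{m^2},\qquad \tau_m=\rho_m-\frac{2(m-1)}{m^2}.
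\]
Since $0\le F(m)\le r$, we have $\frac{p-1}p<\rho_m<\frac p{p+1}$ when $r>0$, while $\rho_p=\frac{p-1}p$. The map $m\mapsto\rho_m$ is continuous on $[2,3)$ and on $[3,\infty)$, so it takes every value in $[\frac12,\frac{11}{18})\cup[\frac23,1)$.

\begin{theorem}\label{thm:upper}
For every $m\ge2$ we have $\tau(\rho_m)\le\tau_m$. If $r\le\frac3{2p-1}$, then $\tau_m=L_p(\rho_m)$. If $r>\frac3{2p-1}$, then
\[
\tau_m<\min(L_p(\rho_m),U_p(\rho_m)).
\]
\end{theorem}

Thus Conjecture~\ref{conj:fmz} fails for every $p\ge3$. For $p=3$ it fails whenever $\frac{115}{162}<\rho<\frac34$, and in general it fails on all but an $O(\frac1p)$ fraction of the $p$-th interval. For a concrete example take three classes of sizes $42,42,70$, join all pairs from distinct classes, and add a $24$-regular bipartite graph inside the last class. There are $8484$ edges, and every vertex lies in $3780$ triangles. The blow-ups of this graph give $\tau(0.71546...)\le0.31877...$, whereas the conjectured value is $0.31982...$

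The new bound is the right one for dense graphs.

\begin{theorem}\label{thm:main}
There is an absolute constant $\gamma>0$ such that $\tau(\rho_m)=\tau_m$ whenever $F(m)\le\gamma$.
\end{theorem}

As $F(m)\le\frac1{2p-4}$ for $p\ge3$, this solves Problem~\ref{prob:1} for all $\rho$ above some $\rho_0<1$. It also solves it just above $\frac{p-1}p$ for every $p\ge2$, where it confirms Conjecture~\ref{conj:fmz}, and just below $\frac p{p+1}$ for every $p\ge3$. We do not determine $\tau$ on the remaining parts of the first finitely many intervals, and we have not computed $\gamma$.

In outline, the proof resembles Linial and Morgenstern's work on $3$-universal graphs~\cite{lm}. They replace a graph with few induced $3$-vertex paths by a disjoint union of cliques, move vertices from small cliques to large ones, and find the best sizes with Lagrange multipliers. We take similar steps in the complement of $G$. In our setting the number of cliques is unbounded and the induced paths are not negligible, so their use of the removal lemma is replaced by the random clustering of Ailon, Charikar and Newman~\cite{acn}. We analyze it with a counting inequality of Chase~\cite{chase}, in the form given by Chao and Dong~\cite{cd}. The passage from approximate to exact structure is in the tradition of~\cite{ls,lps}. Our construction is a rebalanced version of graphs used by Lo~\cite{lo} to bound the number of cliques under a minimum degree condition.

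Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:main} in Section~\ref{sec:lower}. Section~\ref{sec:final} lists some open questions.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Note first that $\tau$ is nondecreasing and continuous on $[0,1)$. Indeed, turn each non-edge into an edge independently with probability $q$. With high probability this raises the density $\rho$ by $q(1-\rho)+o(1)$, and every normalized triangle-degree by at most $3q+o(1)$.

We now fix notation for the whole paper. Given $m=p+r$, let
\[
M=2m-3,\qquad h(x)=x-x^3,\qquad f(x)=\frac{h(x)}{M-3x},
\]
so that $F(m)=\min(pf(r/p),f(r))$.

Let $G$ be a graph on a set $V$ of $n$ vertices. Give each vertex mass $m/n$. We write $|S|$ for the mass of $S$, and all integrals are with respect to this measure. Call $u,v$ {\em related} if $u=v$ or $uv$ is {\em not} an edge of $G$. Let $N(v)$ be the set of vertices related to $v$, and put
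\[
d(v)=|N(v)|,\qquad \epsilon(v)=d(v)-1,\qquad \Sigma_S=\int_S\epsilon,\qquad \Sigma=\Sigma_V.
\]
Let $e(S,S')$ be the product mass of the related pairs in $S\times S'$, and let $e(S)=e(S,S)$. The related ordered pairs that meet $S$ have mass
\[
I(S)=e(V)-e(V\setminus S)=2\int_Sd-e(S)=\int_Sd+e(S,V\setminus S).
\]
Since $e(V)=m+\Sigma$,
\begin{equation}\label{eq:density}
\frac{2|E(G)|}{n^2}=1-\frac{m+\Sigma}{m^2}.
\end{equation}
Also $2t(v)m^2/n^2=(m-d(v))^2-e(V)+I(N(v))$. Therefore the inequality
\[
\frac{2t(v)}{n^2}\le\frac{2|E(G)|}{n^2}-\frac{2(m-1)}{m^2}
\]
is equivalent to
\begin{equation}\label{eq:C}
I(N(v))+d(v)^2\le2+2m\,\epsilon(v).
\end{equation}

For the construction, choose $x_1,\ldots,x_p\ge0$ with sum $r$. Split $V$ into parts of masses $y_j=1+x_j$, and join in $G$ all pairs from distinct parts. Inside the $j$-th part place a regular bipartite graph in which every neighborhood has mass $s_j=y_j-d_j$, where
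\[
d_j=1+\frac{x_j(1-x_j)}{M-3x_j}.
\]
As $M-3x_j\ge1-x_j>0$, we have $0\le s_j\le x_j\le y_j/2$, so this is possible.\footnote{For fixed $m$, rounding changes the quantities below by $O(1/n)$.} A vertex $v$ of the $j$-th part has $d(v)=d_j$, and its $G$-neighbors in that part are pairwise related. Hence
\[
I(N(v))+d(v)^2=y_jd_j-s_j^2+d_j^2=3y_jd_j-y_j^2=2+2m(d_j-1).
\]
So (\ref{eq:C}) holds with equality at every vertex, and $\Sigma=\sum_jy_j(d_j-1)=\sum_jf(x_j)$. Take the better of the two vectors $(r/p,\ldots,r/p)$ and $(r,0,\ldots,0)$. Then $\Sigma=F(m)$, and the continuity of $\tau$ gives $\tau(\rho_m)\le\tau_m$.

It remains to compare with the two lines. With $c=1-r$, substitution gives
\begin{align*}
m^2\big(L_p(\rho_m)-\tau_m\big)&=\frac{2p-3}{p}\big(pf(r/p)-F(m)\big),\\
(p+1)m^2\big(U_p(\rho_m)-\tau_m\big)&=2c\Big(1-\frac{2c}{p+1}\Big)-(2p-4)F(m).
\end{align*}
For $r>0$, clearing denominators shows that $f(r)<pf(r/p)$ iff $r>\frac3{2p-1}$. This settles the comparison with $L_p$. The second expression is positive for $r>0$, because
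\[
(2p-4)F(m)\le\frac{(2p-4)\,c(1-c)(2-c)}{2p-4+c}<2c(1-c)\le2c\Big(1-\frac{2c}{p+1}\Big).\eqno\square
\]

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lower}

By Theorem~\ref{thm:upper} and continuity, it is enough to show that when $F(m)$ is small, every graph with $2|E(G)|/n^2>\rho_m$ has a vertex with $2t(v)/n^2>\tau_m$. A graph for which this fails satisfies (\ref{eq:C}) at every vertex, and by (\ref{eq:density}) it has
\[
\Sigma<F(m).
\]
Suppose, then, that there is a sequence of such pairs $(m,G)$ with $F(m)\to0$. We may assume that $r\to r_0\in[0,1]$. All $o(\cdot)$ terms refer to this sequence, and they are uniform over vertices and indices. The formula for $F$ shows that $m\to\infty$ if $0<r_0<1$, and that eventually $p\ge3$ if $r_0=1$.

Put $\beta=r_0(1-r_0)$. If $r_0<1$, let $k=p$ and $(y_1^*,\ldots,y_k^*)=(1+r_0,1,\ldots,1)$. If $r_0=1$, let $k=p+1$ and $y_j^*=1$ for all $j$. Fix $\delta>0$, sufficiently small in terms of $r_0$. We first establish three properties.

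\begin{enumerate}
\item\label{r:1} Every vertex has $d(v)\ge1$. In particular $0\le\Sigma=o(1)$.
\item\label{r:2} There is a partition $V=Y_1\cup\dots\cup Y_k\cup W$ such that, with $y_j=|Y_j|$, $X_j=e(Y_j,V\setminus Y_j)$ and $\mu=|W|$,
\[
\sum_j|y_j-y_j^*|+\sum_jX_j+\mu=o(1).
\]
\item\label{r:3} Every $v\in Y_j$ has $|N(v)\setminus Y_j|\le2\delta$. Every $w\in W$ has $|N(w)\setminus Y_j|\ge\delta/2$ for all $j$.
\end{enumerate}
We then deduce that $\Sigma\ge F(m)$, a contradiction. The optimization of the part sizes is left to Lemma~\ref{lem:lagrange} at the end of the section.

\subsection{The reductions}

For property~\ref{r:1}, let $v$ minimize $d(v)$ and write $d=d(v)$. Then $I(N(v))\ge d^2$, so (\ref{eq:C}) gives $(d-1)(d+1-m)\le0$. As $m\ge2$, this forces $d\ge1$.

Let $T(S)$ be the mass of the pairwise related triples in $S^3$. Integrating (\ref{eq:C}) over $V$ gives $3\int d^2-T(V)\le2m+2m\Sigma$, that is,
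\begin{equation}\label{eq:T}
m-T(V)\le(2m-6)\Sigma-3\int\epsilon^2.
\end{equation}

We cluster $V$ at random. Start with $U=V$. At step $j$ pick a uniformly random $v_j\in U$, put $A_j=N(v_j)\cap U$, and delete $A_j$ from $U$. Stop when $U$ is empty. Let $a_j=|A_j|$ and $C=\sum_{i<j}e(A_i,A_j)$.

\begin{lem}\label{lem:cluster}
For every $\phi:V\to\mathbb R$,
\[
\E\sum_ja_j\phi(v_j)=\int\phi,\qquad \E\sum_ja_j^2=e(V)-\E C,\qquad \E\sum_ja_j^3\ge T(V).
\]
\end{lem}

\begin{proof}
Consider one step, with $U$ given. Write $A(v)=N(v)\cap U$ and $a(v)=|A(v)|$. By symmetry of the relation,
\[
\int_Ua(v)\phi(v)\,dv=\int_U\Big(\int_{A(v)}\phi\Big)dv.
\]
Summing over the steps gives the first claim. With $\phi=a$, the same identity shows that $a_j^2$ and $e(A_j,U)$ have the same conditional expectation. The sum of the latter over the steps is $e(V)-C$, which gives the second claim.

The third claim follows in the same way from the inequality of~\cite{chase,cd},
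\[
\int_U\big(T(U)-T(U\setminus A(v))\big)\,dv\le\int_Ua(v)^3\,dv.
\]
To prove it, write both sides as integrals over $U^4$ and symmetrize. On the left we count the entries of a $4$-tuple that are related to at least one of the other three, those three being pairwise related. On the right we count the entries that are related to all the others. The left count vanishes unless the relations form a triangle with a pendant edge, $K_4$ minus an edge, or $K_4$. In these cases both counts equal $1$, $2$ and $4$, respectively.
\end{proof}

Let $\bar a_j=\min(a_j,1)$ and $\theta=\sum_j(a_j-\bar a_j)$. Since $a_j\le d(v_j)$, we have
\[
a_j-\bar a_j\le a_j\epsilon(v_j),\qquad h(\bar a_j)\le a_j-a_j^3+a_j(d(v_j)^2-1).
\]
So Lemma~\ref{lem:cluster} and (\ref{eq:T}) give
\begin{equation}\label{eq:exp}
\E\theta\le\Sigma,\qquad \E\sum_jh(\bar a_j)\le(2m-4)\Sigma.
\end{equation}

Let $g$ be concave on $[0,1]$ with $g(0)=g(1)=0$. Given two numbers in $[0,1]$, move mass from the smaller to the larger until one of them reaches $0$ or $1$. This does not increase the sum of their $g$-values. Repeating the operation, we get
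\begin{equation}\label{eq:move}
\sum_jg(\bar a_j)\ge g(\{m-\theta\}),
\end{equation}
where $\{\cdot\}$ denotes the fractional part. As $h'\le1$, it follows that
\[
Z:=\sum_jh(\bar a_j)+\theta-h(r)\ge0.
\]
Now $\Sigma<f(r)$ means that $(2m-3-3r)\Sigma<h(r)$. Hence $\E Z\le3\Sigma$ by (\ref{eq:exp}).

Put $Q=C-\sum_j\bar a_j(1-\bar a_j)$. Lemma~\ref{lem:cluster} gives $\E Q\le\Sigma$, and always $Q\ge-1-Z$. Choose $\lambda\to\infty$ with $\lambda\Sigma\to0$, and fix an outcome in which $Q+\lambda(Z+\theta)\le(1+4\lambda)\Sigma$. For this outcome
\[
Z=o(1),\qquad\theta=o(1),\qquad Q\le o(1).
\]

We claim that
\begin{equation}\label{eq:dist}
\sum_j\operatorname{dist}(\bar a_j,\{0,r_0,1\})=o(1).
\end{equation}
If $r_0\in\{0,1\}$, this holds because $\sum_jh(\bar a_j)=o(1)$ and $h(x)\ge x(1-x)$. Otherwise apply (\ref{eq:move}) to the function
\[
g(x)=h(r_0)\min\Big(\frac x{r_0},\frac{1-x}{1-r_0}\Big),
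\]
familiar from integer programming~\cite{gj}. We get $\sum_j(h-g)(\bar a_j)\le o(1)$. But $(h-g)(x)$ equals $x(r_0^2-x^2)$ for $x\le r_0$, and $(1-x)(x-r_0)(1+x+r_0)$ for $x\ge r_0$. This proves (\ref{eq:dist}).

Let $R$ be the union of the clusters of mass $o(1)$. By (\ref{eq:dist}), $|R|=o(1)$. If $r_0\in\{0,1\}$, then $C=o(1)$, there are $k$ other clusters, and together with $W=R$ they give property~\ref{r:2}.

Now let $0<r_0<1$. Since $\sum_jh(\bar a_j)=h(r_0)+o(1)$, exactly one cluster $B$ has mass $r_0+o(1)$. Relabel the clusters outside $B\cup R$ as $A_1,\ldots,A_p$. Then $\sum_j|a_j-1|=o(1)$ and $C\le\beta+o(1)$. We must show that $B$ is attached to essentially one of the $A_j$.

Call a related pair {\em stray} if it meets $R$ or joins two different sets $A_j$. For $u\in B$ let $D_j(u)=|N(u)\cap A_j|$. Every $u\in B$ has $|N(u)\setminus B|\ge1-|B|$, so $B$ alone accounts for $\beta-o(1)$ of $C$. Also $I(R)\le2|R|+2\Sigma=o(1)$. Hence the stray pairs have mass $o(1)$, and
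\begin{equation}\label{eq:B}
\int_B\Big|\sum_jD_j(u)-(1-r_0)\Big|\,du=o(1).
\end{equation}
The triples containing a stray pair contribute $o(1)$ to $T(V)$. Indeed, a pair has common related mass at most $2$ unless both its ends lie in $\{v:d(v)>2\}$, and the integral of $d$ over this set is at most $2\Sigma$.

For $v\in A_j$ let $b(v)=|N(v)\cap B|$ and $s(v)=|A_j\setminus N(v)|$. Put $\sigma_j=\int_{A_j}s$ and $A=\bigcup_jA_j$. Up to the stray pairs at $v$, we have $d(v)=a_j-s(v)+b(v)$. Hence $\int_A|s-b|=o(1)$ and $\sum_j\sigma_j=\beta+o(1)$. We bound the remaining triples according to their number of entries in $B$.
\begin{itemize}
\item None. By inclusion--exclusion, $T(A_j)\le a_j^3-3a_j\sigma_j+3\int_{A_j}s^2$. The total is at most $p-3\beta+3\int_Ab^2+o(1)$.
\item One. Let $u\in B$ and $S=N(u)\cap A_j$. The unrelated pairs in $S^2$ have mass at least $\max(0,2\int_Ss-\sigma_j)$. As $s\le2$, this gives $e(S)\le D_j^2-2\int_Ss+\min(\sigma_j,4D_j)$. The total is at most
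\[
3\int_B\sum_j\big(D_j^2+\min(\sigma_j,4D_j)\big)-6\int_Ab^2+o(1).
\]
\item Two or three. The total is at most $3\int_Ab^2+r_0^3+o(1)$.
\end{itemize}
On the other hand, (\ref{eq:T}) and $\Sigma<f(r)$ give $T(V)\ge m-h(r)=p+r^3$. Therefore
\[
\int_B\sum_j\big(D_j^2+\min(\sigma_j,4D_j)\big)\ge\beta-o(1)=r_0\big((1-r_0)^2+\beta\big)-o(1).
\]
By (\ref{eq:B}), and since $D_j\le2$, some $u\in B$ has $\sum_jD_j=1-r_0+o(1)$ and an integrand of at least $(1-r_0)^2+\beta-o(1)$. For this $u$ we must have both
\[
\sum_jD_j^2=(1-r_0)^2+o(1),\qquad\sum_j\min(\sigma_j,4D_j)=\beta+o(1).
\]
The first relation gives, after relabeling, $\sum_{j\ne1}D_j=o(1)$. The second then gives $\sum_{j\ne1}\sigma_j=o(1)$, and so $\sum_{j\ne1}e(A_j,B)=o(1)$. Property~\ref{r:2} follows with $Y_1=A_1\cup B$, $Y_j=A_j$ for $j>1$, and $W=R$.

Finally, in all cases, replace each $Y_j$ by $\{v:|N(v)\setminus Y_j|\le\delta\}$, and let $W$ be the rest. The new sets are disjoint because $d\ge1$. By Markov's inequality the set $S$ of vertices that change class has mass $o(1)$, and so $I(S)=o(1)$. Thus property~\ref{r:2} survives, and property~\ref{r:3} holds.

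\subsection{An inequality for one part}

From now on we use the following notation. For $u\in Y_j$ let $z(u)=|N(u)\cap Y_j|$. For $w\notin Y_j$ let
\[
S_j=N(w)\cap Y_j,\qquad D_j=|S_j|,\qquad \partial_j=e(S_j,Y_j\setminus S_j),
\]
\[
\kappa_j=2\int_{S_j}z+(2d(w)-3y_j)D_j+2\partial_j.
\]
These are all functions of $w$, and $\int_{V\setminus Y_j}D_j=X_j$.

\begin{lem}\label{lem:part}
For every $j$,
\[
(2m-3y_j)\Sigma_{Y_j}\ge h(y_j-1)+\int_{V\setminus Y_j}\kappa_j.
\]
\end{lem}

\begin{proof}
We drop the index $j$. For $v\in Y$ put $N'=N(v)\cap Y$ and $N''=N(v)\setminus Y$, of masses $z$ and $x$. We bound $I(N(v))$ by counting separately the pairs inside $Y$, the pairs that meet $N''$, and the remaining pairs:
\[
I(N(v))\ge e(Y)-(y-z)^2+2\int_{N''}d-x^2+2e\big(N',V\setminus(Y\cup N'')\big).
\]
Add $d(v)^2=(z+x)^2$, apply (\ref{eq:C}), and integrate over $v\in Y$. This gives
\[
3y\,e(Y)-y^3+\int_{V\setminus Y}\Big(2\int_Sz+2d(w)D+2\partial\Big)dw\le2y+2m\Sigma_Y.
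\]
Now substitute $e(Y)=y+\Sigma_Y-\int_{V\setminus Y}D$ and $3y^2-y^3-2y=h(y-1)$.
\end{proof}

We need lower bounds on $\kappa_j$. First let $w\in Y_i$ with $i\ne j$. Then $\partial_j\ge\int_{S_j}(z-D_j)$ and $d(w)-D_j\ge z(w)$. Since $z\ge1-2\delta$ by properties~\ref{r:1} and~\ref{r:3},
\begin{equation}\label{eq:typical}
\kappa_j\ge\int_{S_j}\big(4z(u)+2z(w)-3y_j\big)\,du\ge(6-12\delta-3y_j)D_j.
\end{equation}

Next let $w\in W$. Every $S\subseteq Y_j$ satisfies $\int_Sz\ge|S|-X_j$. Applying this to $S_j$ and to $Y_j\setminus S_j$, we get
\begin{gather}
\kappa_j\ge(4+2\epsilon(w)-3y_j)D_j+2\partial_j-2X_j,\label{eq:w1}\\
\partial_j\ge\max\big(D_j(1-D_j),\ (y_j-D_j)(1-y_j+D_j)\big)-X_j.\label{eq:w2}
\end{gather}
Put $P=\sum_j\partial_j$. Then $I(N(w))\ge d(w)+P$. By (\ref{eq:C}) and properties~\ref{r:2} and~\ref{r:3},
\begin{equation}\label{eq:w3}
M\epsilon(w)\ge P,\qquad\sum_jD_j=d(w)-o(1),\qquad\max_jD_j\le d(w)-\frac\delta2.
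\end{equation}

\subsection{The case $r_0<1$}

Let $r_j=y_j-1$, so that $\sum_jr_j=r-\mu$, and let $\eta=\sum_j\max(-r_j,0)$. We have $Mf'(x)=1+o(1)$ for $x=o(1)$, and $Mf'(x)=1-3r_0^2+o(1)$ for $x=r_0+o(1)$.

Raise all negative $r_j$ to zero, and then restore the sum to $r$. If $r_0>0$, do this by changing $r_1$. If $r_0=0$, change any coordinates in a common direction, keeping them nonnegative. The two operations increase $M\sum_jf(r_j)$ by $\eta+(1-3r_0^2)(\mu-\eta)+o(\mu+\eta)$. Lemma~\ref{lem:lagrange} applies to the resulting vector, so
\[
M\sum_jf(r_j)\ge MF(m)-(1-3r_0^2)\mu-3r_0^2\eta-o(\mu+\eta).
\]
Let $q_j=3r_0^2$ if $y_j^*=1$, and $q_j=0$ otherwise. Property~\ref{r:1} gives $X_j\ge y_j(1-y_j)$, and hence $3r_0^2\eta+o(\eta)\le\sum_j(q_j+o(1))X_j$.

Multiply Lemma~\ref{lem:part} by $\lambda_j=M/(2m-3y_j)=1+o(1)$, sum over $j$, and add $M\Sigma_W$. We obtain
\begin{multline*}
M(\Sigma-F(m))\ge\int_W\big(M\epsilon-1+3r_0^2-o(1)\big)\\
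+\sum_j\int_{V\setminus Y_j}\big(\lambda_j\kappa_j-(q_j+o(1))D_j\big).
\end{multline*}
We show that every vertex $w$ makes a nonnegative total contribution to the right-hand side.

For $w\notin W$ this follows from (\ref{eq:typical}), since $6-3y_j^*-q_j\ge3(1-r_0)$ and $\delta$ is small.

For $w\in W$, note that $4-3y_j^*-q_j$ equals $1-3r_0^2$ for $j>1$, and $1-3r_0^2-3\beta$ for $j=1$. By (\ref{eq:w1}) and (\ref{eq:w3}), the contribution of $w$ is at least
\[
(M+1-3r_0^2)\epsilon(w)+2P-3\beta D_1-o(d(w)).
\]
If $\epsilon(w)>\delta^2$ this is positive, because either $r_0=\beta=0$ or $M\to\infty$.

If $\epsilon(w)\le\delta^2$, then by (\ref{eq:w3}) the contribution is at least $3(P-\beta D_1)-O(\delta^2)$. We bound $P$ by (\ref{eq:w2}). At the cost of another $O(\delta^2)$ we may calculate as if $\sum_jD_j=1$, $y_j=y_j^*$ and $X_j=0$. There are two possibilities.
\begin{itemize}
\item $D_1\le\frac{1+r_0}2$. Put $\Psi=1-\sum_jD_j^2$. Then $P\ge\Psi\ge2D_1(1-D_1)$, so $\beta D_1\le r_0\Psi$. Hence $P-\beta D_1\ge(1-r_0)\Psi\ge(1-r_0)(1-\max_jD_j)$.
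\item $D_1=1-x$ with $x<\frac{1-r_0}2$. Then $P\ge(r_0+x)(1-r_0-x)+x(1-x)$. Hence $P-\beta D_1\ge x(2-2r_0-2x+\beta)\ge(1-r_0)x$, and $x=1-\max_jD_j$.
\end{itemize}
By (\ref{eq:w3}), in both cases the contribution is at least $\frac32(1-r_0)\delta-O(\delta^2)>0$. Thus $\Sigma\ge F(m)$, a contradiction.

\subsection{The case $r_0=1$}

Let $c=1-r=o(1)$ and $M'=2m-6+3c=2p-4+c$, so that $M'\ge2$. Put
\[
g(x)=2x(1-x)(1-2x).
\]
Then $M'f(r)=h(r)=2g(c/2)$, and it suffices to prove that $M'\Sigma\ge2g(c/2)$.

Let $\eta_j=1-y_j$, so that $\sum_j\eta_j=c+\mu$. Let $\eta=\sum_j\max(-\eta_j,0)$ and $\nu=\mu+\eta$. The positive $\eta_j$ add up to $c+\nu$. Choose $0\le\hat\eta_j\le\max(\eta_j,0)$ with sum $c$, and label the parts so that $\hat\eta_1$ is the largest. Put
\[
\alpha=\max(\hat\eta_1-c/2,\,0),\qquad\zeta_1=6\alpha,\qquad\zeta_j=-6\alpha\quad(j>1).
\]
Then $6\hat\eta_j-\zeta_j\le3c$ for all $j$. Moreover,
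\begin{equation}\label{eq:two}
\sum_j\big(g(\hat\eta_j)+\zeta_j\hat\eta_j(1-\hat\eta_j)\big)\ge2g(c/2).
\end{equation}
Indeed, the function $(g(x)-6\alpha x(1-x))/x=(1-x)(2-4x-6\alpha)$ is decreasing on $[0,c]$. If $\alpha=0$, then all $\hat\eta_j\le c/2$, and (\ref{eq:two}) follows. If $\alpha>0$, the sum is smallest when the $\hat\eta_j$ with $j>1$ are merged into a single value $c/2-\alpha$. Expanding shows that it then equals $2g(c/2)$.

For $u\in Y_j$ let $s(u)=y_j-z(u)$, and put $\sigma_j=\int_{Y_j}s$. Then
\begin{equation}\label{eq:X}
X_j=y_j\eta_j+\Sigma_{Y_j}+\sigma_j.
\end{equation}
With $\kappa_j'=\kappa_j-3y_jD_j$, Lemma~\ref{lem:part} becomes
\begin{equation}\label{eq:part2}
(2m-6y_j)\Sigma_{Y_j}\ge g(\eta_j)+3y_j\sigma_j+\int_{V\setminus Y_j}\kappa_j'.
\end{equation}
We give this inequality the weight $\lambda_j=1$ if $\eta_j\ge0$, and $\lambda_j=\frac12$ otherwise.

For $w\in Y_i$ with $i\ne j$, (\ref{eq:typical}) gives
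\[
\kappa_j'\ge\int_{S_j}\big(2(\eta_j-\eta_i)-4s(u)-2s(w)\big)\,du.
\]
In the weighted sum, the terms $2(\eta_j-\eta_i)$ contribute
\[
2\sum_{i<j}e(Y_i,Y_j)(\lambda_j-\lambda_i)(\eta_j-\eta_i)\ge0.
\]
By property~\ref{r:3}, the terms involving $s$ contribute at least $-12\delta\sum_j\sigma_j$.

A related pair that leaves $Y_1$ ends in another part or in $W$. So $X_1\le\sum_{j>1}X_j+2\mu$, and therefore $\sum_j\zeta_jX_j\le o(\mu)$. Substitute (\ref{eq:X}) here and add the result to the weighted sum of (\ref{eq:part2}). The coefficient of $\sigma_j$ is $3\lambda_jy_j+\zeta_j-12\delta>0$, so we may drop these terms. What remains is
\[
\sum_j\big(\lambda_j(2m-6y_j)-\zeta_j\big)\Sigma_{Y_j}\ge\sum_j\big(\lambda_jg(\eta_j)+\zeta_jy_j\eta_j\big)+\int_W\sum_j\lambda_j\kappa_j'-o(\mu).
\]

Each coefficient on the left is at most $M'+6\nu$. For $\eta_j\ge0$ this follows from $\eta_j\le\hat\eta_j+\nu$, and for $\eta_j<0$ from $M'\ge2$. So the left side is at most $M'(\Sigma-\Sigma_W)+o(\nu)$.

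Consider the first sum on the right. By (\ref{eq:two}) and $g'(0)=2$, the indices with $\eta_j\ge0$ contribute at least $2g(c/2)+(2-o(1))\nu$. The other indices contribute at least $-(1+o(1))\eta$. Consequently
\[
M'\Sigma-2g(c/2)\ge\int_W\Big(M'\epsilon+2+\sum_j\lambda_j\kappa_j'-o(1)\Big).
\]

Let $w\in W$. By (\ref{eq:w1}), $\kappa_j'\ge(2\epsilon(w)-2)D_j+2\partial_j$, up to errors that add up to $o(d(w))$.
\begin{itemize}
\item If $\epsilon(w)>\delta^2$, the integrand is at least
\[
2\epsilon(w)+2+\epsilon(w)\sum_jD_j-2d(w)-o(d(w))=\epsilon(w)\sum_jD_j-o(d(w))>0.
\]
\item If $\epsilon(w)\le\delta^2$, then (\ref{eq:w2}) gives $\sum_j\lambda_j\kappa_j'\ge-2\sum_jD_j^2-o(1)$. Also $M'\epsilon(w)\ge P-3\delta^2$ by (\ref{eq:w3}). So the integrand is at least
\[
3\Big(1-\sum_jD_j^2\Big)-O(\delta^2)\ge\frac32\delta-O(\delta^2)>0.
\]
\end{itemize}
Hence $\Sigma\ge f(r)\ge F(m)$, again a contradiction.

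\subsection{The sizes of the parts}

The proof of Theorem~\ref{thm:main} is completed by the following lemma.

\begin{lem}\label{lem:lagrange}
If $x_1,\ldots,x_p\ge0$ and $\sum_jx_j=r$, then
\[
\sum_jf(x_j)\ge\min(pf(r/p),f(r))=F(m).
\]
\end{lem}

\begin{proof}
We have $M>3r$, and division of polynomials gives
\[
f''(x)=\frac23-\frac{2M(M^2-9)}{3(M-3x)^3}.
\]
If $M\le3$, then $f$ is convex on $[0,r]$ and the claim follows from Jensen's inequality. Otherwise $f''$ is strictly decreasing and strictly concave there. Consider a vector at which the minimum is attained.
\begin{itemize}
\item Suppose that it has two positive coordinates $u<v$. The Lagrange condition is $f'(u)=f'(v)$, so $f''$ has mean zero on $[u,v]$. By strict concavity, $f''(u)+f''(v)<0$. A small transfer between these coordinates then lowers the sum, which is impossible.
\item Suppose that it has two equal positive coordinates $u$, and also a zero coordinate. Minimality gives $f''(u)\ge0$. Hence $f''>0$ on $[0,u)$, and $f'(0)<f'(u)$. A small transfer to the zero coordinate lowers the sum, which is again impossible.
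\end{itemize}
So either all the coordinates are equal, or only one of them is positive.
\end{proof}

\section{Further directions and discussion}\label{sec:final}

Several questions remain open.
\begin{enumerate}
\item Is $\tau(\rho_m)=\tau_m$ for every $m\ge2$? The estimates (\ref{eq:exp}) and $Z\ge0$ use only (\ref{eq:C}). They show, for every $m$, that (\ref{eq:C}) implies $\Sigma\ge h(r)/(2m-3)$. The construction has $\Sigma\le h(r)/(2m-3-3r)$.
\item Is $\tau(\frac{19}{27})=\frac8{27}$? This is the case of Conjecture~\ref{conj:fmz} that governs the tetrahedron covering problem of~\cite{fmz}. Our results neither prove nor refute it, since $\frac{19}{27}=\frac{114}{162}$ lies just below the point $\frac{115}{162}$ at which the new construction takes over.
\item The curve $(\rho_m,\tau_m)$ skips the densities in $[\frac{11}{18},\frac23)$. Is $\tau(\rho)=U_2(\rho)=\rho-\frac49$ there, as conjectured in~\cite{fmz}?
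\item What happens when triangles are replaced by $s$-cliques? It would be interesting to know whether the extremal graphs again switch from $p$ equal parts to a single exceptional part, with nothing in between.
\end{enumerate}

\end{document}
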